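\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\brho}{\bar\rho}
\newcommand{\trho}{\tilde\rho}
\newcommand{\jD}{\langle D\rangle}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
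\DeclareMathOperator{\sgn}{sgn}

\title[Relative energy and regularity of the strong solution]{Relative energy for the Korteweg theory and the regularity required of the strong solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The weak-strong stability theorems of Giesselmann, Lattanzio and Tzavaras for the Euler--Korteweg system use second derivatives of the velocity and third derivatives of the density of the strong solution. We prove that on $\T^d$ weak-strong uniqueness and H\"older stability hold as soon as the velocity and the density gradient lie in $C^{1,\alpha}$ with $\alpha>d/(d+4)$, and we give a version on $\R^d$. In the second part we ask whether Lipschitz regularity suffices, as it does in gas dynamics. On $\R^d$, $d\ge2$, it does for the quantum capillarity $\kappa=c/\rho$ and for no other. For every other capillarity, including the constant one, we construct a classical finite energy solution, arbitrarily close to a constant state in some $C^{1,\alpha}$, whose data launch infinitely many weak solutions with decreasing energy.
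\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Euler--Korteweg system
\begin{equation}\label{EK0}
\begin{aligned}
\rho_t+\div(\rho u)&=0,\\
u_t+(u\cdot\nabla)u&=-\nabla\mu,
\end{aligned}
\qquad \mu=\frac{\delta\cE}{\delta\rho},\qquad
\cE(\rho)=\int_\Omega h(\rho)+\tfrac12\kappa(\rho)|\nabla\rho|^2\,dx,
\end{equation}
on $\Omega=\T^d$ or $\R^d$, where $h$ and $\kappa>0$ are smooth on $(0,\infty)$. Put $m=\rho u$, $q=\nabla\rho$ and $W=(\rho,q,m)$. With $p=\rho h'-h$ and $M'=\rho\kappa$, the conservative form of \eqref{EK0} is
\begin{equation}\label{EK}
\rho_t+\div m=0,\qquad m_t+\div\Pi(W)=\nabla\Delta M(\rho).
\end{equation}
The flux $\Pi$ and the energy density $\eta$ are
\[
\Pi=\frac{m\otimes m}{\rho}+\Big(p+\frac12M''|q|^2\Big)\mathbb I+\kappa\,q\otimes q,
\qquad \eta=\frac{|m|^2}{2\rho}+h+\frac12\kappa|q|^2 .
\]
For any function $F$ write $F(W|\bar W)=F(W)-F(\bar W)-DF(\bar W)(W-\bar W)$. Giesselmann, Lattanzio and Tzavaras \cite{GLT} proved on $\T^d$ that a dissipative weak solution $W$ and a strong solution $\bar W$ satisfy
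\begin{equation}\label{GLT}
\int\eta(W|\bar W)\,dx\,\Big|_0^t\le-\int_0^t\!\!\int\Big[\nabla\bar u:\Pi(W|\bar W)+\nabla\div\bar u\cdot\nabla M(\rho|\brho)\Big]dx\,dt' .
\end{equation}
They deduced weak-strong stability for constant capillarity, for uniformly convex energies when the density is bounded above and below, and for quantum hydrodynamics. Their strong solutions have $\nabla\div\bar u$ and $\nabla^3\brho$ in $L^\infty$.

An earlier weak-strong uniqueness theorem is due to Donatelli, Feireisl and Marcati \cite{DFM}. Later work admitted non-monotone pressures \cite{GT,CG}, further capillarities \cite{BGL,CG} and more general notions of solution \cite{BT,ELS}. To our knowledge, outside the quantum case no such result allows a strong solution for which $\nabla\div\bar u$ is not a function. In the theory of Dafermos \cite{Da} and DiPerna \cite{Di}, by contrast, the strong solution need only be Lipschitz. The first term on the right of \eqref{GLT} asks for no more than that, and it is natural to expect that the extra derivative in the second term can be avoided. We show that part of it can, and that in general not all of it can. The strong solution is always assumed to stay away from vacuum.
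\begin{itemize}
\item[(i)] Theorem \ref{th:holder} gives weak-strong uniqueness on $\T^d$ when
\[
(\nabla\brho,\bar u)\in L^\infty(0,T;C^{1,\alpha}),\qquad \alpha>\frac d{d+4},
\]
that is, $\alpha>1/5,\ 1/3,\ 3/7$ for $d=1,2,3$. It also gives the estimate $\Phi(t)\le C\Phi(0)^{(1+\alpha)/2}$ for the squared energy distance $\Phi$. The first two settings of \cite{GLT} are covered, and there is a version on $\R^d$.
\item[(ii)] Theorem \ref{th:qhd} shows that for quantum hydrodynamics, where $\rho\kappa$ is constant, the linear stability estimate of \cite{GLT} holds when $\bar W$ is only Lipschitz in $x$.
\item[(iii)] Theorem \ref{th:counter} shows that on $\R^d$, $d\ge2$, weak-strong uniqueness fails in the Lipschitz class, and even in $C^{1,\alpha}$ for some $\alpha>0$, whenever $\rho\kappa$ is not constant. This holds for every pressure law.
\end{itemize}
Thus on $\R^d$ the Dafermos--DiPerna theorem extends to exactly one family of Korteweg fluids (Corollary \ref{cor}). We do not determine the critical H\"older exponent, and the Lipschitz case remains open on the torus.

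For (i) we insert a regularization of $\bar W$ in the relative energy, as Feireisl, Ghoshal and Jana \cite{FGJ} do for the Euler equations, and use commutator estimates in the spirit of \cite{CET}. The second term of \eqref{GLT} then has a large coefficient. We compensate by estimating $\rho-\brho$ one derivative below the energy. Pairing two norms in this way is the idea of Bona and Smith \cite{BS}, and the weights in the lower estimate are modelled on the gauges of Benzoni-Gavage, Danchin and Descombes \cite{BDD}. The new difficulty is that the quadratic terms of a weak solution are only in $L^1$. We handle it with a frequency cut-off adapted to the dispersion.

For (iii) we use convex integration, introduced for the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DS} and applied to Korteweg fluids in \cite{DFM}. That a Reynolds stress can be paid for with energy drawn from the mean flow is a known principle; see \cite{Sz} and the recent preprint \cite{Conv}. A Lipschitz mean flow releases its energy too slowly for this, and our construction gets around that obstacle as follows. The dispersion coefficient of \eqref{EK} is $\sqrt{\rho\kappa}$. When it depends on $\rho$, a weak stress can imprint a diffraction grating on the density. The grating focuses a high frequency wave carried by the strong solution. At the foci the velocity gradient is large, and a second stress extracts energy there.

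Section \ref{sec:re} contains the definitions and a form of \eqref{GLT} with residuals. Section \ref{sec:stab} proves (i) and (ii), and Section \ref{sec:fail} proves (iii). Appendix \ref{app} supplies the facts about smooth solutions used in Section \ref{sec:fail}.

\section{Weak solutions and the relative energy}\label{sec:re}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $H^\infty=\bigcap_kH^k$, and $\Delta_k$, $k\ge0$, for the inhomogeneous Littlewood--Paley blocks. The norm of $B^\sigma_{2,\infty}$ is $\sup_k2^{k\sigma}\|\Delta_kf\|_2$. For non-integer $s>0$, the norm of the H\"older space $C^s$ is $\sup_k2^{ks}\|\Delta_kf\|_\infty$.

\subsection{Assumptions}
Fix $\rho_*>0$ and put $W_*=(\rho_*,0,0)$. On $\R^d$ this is the state at infinity. Subtracting an affine function from $h$, we assume $h(\rho_*)=h'(\rho_*)=0$. We work in one of three frameworks, which correspond to the three settings of \cite[Section 3]{GLT}. In them $A$ is a positive constant.
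\begin{itemize}
\item[\textbf{(Fa)}] $\kappa$ is constant, $h$ is continuous on $[0,\infty)$, and $|p''|\le A(h''+A)$.
\item[\textbf{(Fb)}] $h$ and $\kappa$ are arbitrary, and the density of the weak solution takes values in a fixed compact subset of $(0,\infty)$.
\item[\textbf{(Fc)}] $\rho\kappa$ is constant, $h$ is continuous on $[0,\infty)$, $h''>0$, and $|p''|\le Ah''$.
\end{itemize}
In (Fa) and (Fc) the density of the weak solution may be unbounded and may vanish. Where $\rho=0$ we require $m=0$ and $q=0$, and set the quotients by $\rho$ equal to zero. Let $\cK$ be a compact set of states with positive density that contains $W_*$ and a neighbourhood of the range of the strong solution.

\begin{lemma}\label{lem:e}
There is $\lambda\ge0$, with $\lambda=0$ in {\rm(Fc)}, such that
\[
e=e(W|\bar W):=\eta(W|\bar W)+\lambda|\rho-\brho|^2
\]
is nonnegative and satisfies, for all states $W$ allowed by the framework and all $\bar W,\tilde W\in\cK$,
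\begin{equation}\label{e1}
|W-\bar W|\lesssim e^{1/2}+e,\qquad |\Pi(W|\bar W)|\lesssim e,\qquad e\lesssim e(W|\tilde W)+|\tilde W-\bar W|^2 .
\end{equation}
In {\rm(Fc)} we have $M(\rho|\brho)=0$. In {\rm(Fa)} and {\rm(Fb)},
\begin{equation}\label{e2}
|\rho-\brho|^2+|q-\bar q|^2\lesssim e,\qquad |\nabla M(\rho|\brho)|\lesssim|\rho-\brho|\,e^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The relative quantity of $m\otimes m/\rho$ is $\rho(u-\bar u)\otimes(u-\bar u)$. That of $\kappa|q|^2$ is
\[
\kappa(\rho)|q-\bar q|^2+2(\kappa(\rho)-\kappa(\brho))\,\bar q\cdot(q-\bar q)+\kappa(\rho|\brho)|\bar q|^2,
\]
and the capillary terms of $\Pi$ expand in the same way. Moreover,
\[
\nabla M(\rho|\brho)=(M'(\rho)-M'(\brho))(q-\bar q)+M'(\rho|\brho)\bar q .
\]
In (Fa), Taylor's formula gives $|p(\rho|\brho)|\le A\big(h(\rho|\brho)+\frac A2|\rho-\brho|^2\big)$. For large $\lambda$ these facts give \eqref{e2} and the bound on $\Pi$ in (Fa) and (Fb). In (Fc) the variable $q$ enters exactly as $m$ does, $|p(\rho|\brho)|\le Ah(\rho|\brho)$, and $h(\rho|\brho)\gtrsim\min(|\rho-\brho|,|\rho-\brho|^2)$.

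In all cases $\rho\lesssim1+e$. The first bound in \eqref{e1} now follows from $m-\bar m=\rho(u-\bar u)+(\rho-\brho)\bar u$, and in (Fc) from the same identity for $q$. The last bound follows from the first and
\[
\eta(W|\bar W)=\eta(W|\tilde W)+\eta(\tilde W|\bar W)+(D\eta(\tilde W)-D\eta(\bar W))(W-\tilde W).\qedhere
\]
\end{proof}

\begin{definition}\label{def}
Let $\int e(W_0|W_*)\,dx<\infty$. A \emph{dissipative weak solution} with data $W_0$ is a distributional solution of the Cauchy problem for \eqref{EK} on $[0,T)\times\Omega$ such that $e(W|W_*)\in L^\infty(0,T;L^1)$ and
\[
\int\eta(W(t))\,dx\le\int\eta(W_0)\,dx\qquad\text{for a.e. }t .
\]
\end{definition}

By Lemma \ref{lem:e}, $W-W_*$, $\Pi(W)$ and $\nabla M(\rho)$ are bounded in $L^1+L^2$. Hence $W-W_*$ is Lipschitz in time with values in a negative Sobolev space, and test functions in $C^1([0,T];H^\infty)$ are admissible. Unlike \cite{GLT}, we do not require strong continuity in time.

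\subsection{Relative energy estimate with residuals}
The next lemma is the computation of \cite[Theorem 3.2]{GLT}, for a comparison function that need not solve the equations.

\begin{lemma}\label{lem:re}
Let $W$ be a dissipative weak solution. Let $\tilde W=(\trho,\nabla\trho,\tilde m)$ take values in $\cK$, with $\tilde W-W_*\in C^1([0,T];H^\infty)$, and put
\[
f=\trho_t+\div\tilde m,\qquad G=\tilde m_t+\div\Pi(\tilde W)-\nabla\Delta M(\trho),\qquad \tilde g=(G-f\tilde u)/\trho .
\]
Then, for a.e. $t$,
\begin{equation}\label{re}
\begin{aligned}
\int\eta(W|\tilde W)\,dx\,\Big|_0^t\le&-\int_0^t\!\!\int\Big[\nabla\tilde u:\Pi(W|\tilde W)+\nabla\div\tilde u\cdot\nabla M(\rho|\trho)\Big]dx\,dt'\\
&-\int_0^t\Big[\int(m-\rho\tilde u)\cdot\tilde g\,dx+d^2\cE(\trho;f,\rho-\trho)\Big]dt' .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $S(\rho)=\Delta M(\rho)\mathbb I-\Pi+m\otimes m/\rho$ be the Korteweg stress, and let $n=\rho-\trho$. We have
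\[
I:=\int\eta(W|\tilde W)-\eta(W)\,dx=\int\tfrac12\rho|\tilde u|^2-m\cdot\tilde u-\tilde\mu n\,dx-\cE(\trho).
\]
Test the two equations with $\frac12|\tilde u|^2-\tilde\mu$ and $\tilde u$, and use $\tilde u_t+\tilde u\cdot\nabla\tilde u+\nabla\tilde\mu=\tilde g$. This gives
\begin{align*}
I'={}&-\int\rho(u-\tilde u)\otimes(u-\tilde u):\nabla\tilde u+(m-\rho\tilde u)\cdot\tilde g\,dx\\
&+\langle S(\rho),\nabla\tilde u\rangle-\int\rho\tilde u\cdot\nabla\tilde\mu\,dx-d^2\cE(\trho;\trho_t,n).
\end{align*}
To the identity $\int\trho\tilde u\cdot\nabla\tilde\mu\,dx=\langle S(\trho),\nabla\tilde u\rangle$ add its derivative with respect to $\trho$ in the direction $n$, keeping $\tilde u$ fixed:
\[
\int\rho\tilde u\cdot\nabla\tilde\mu\,dx=\langle S(\trho)+dS(\trho;n),\nabla\tilde u\rangle+d^2\cE(\trho;\div\tilde m,n).
\]
By density this holds whenever $n,\nabla n\in L^1+L^2$. So the second line of $I'$ equals $\langle S(\rho|\trho),\nabla\tilde u\rangle-d^2\cE(\trho;f,n)$. Integrate in time and add the energy inequality.
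\end{proof}

\section{Weak-strong stability with strong solutions of limited smoothness}\label{sec:stab}

We use two hypotheses on the strong solution.
\begin{itemize}
\item[\textbf{(H1)}] $\bar W$ solves \eqref{EK} in distributions, $\inf\brho>0$, $\bar W\in L^\infty(0,T;W^{1,\infty})$, and $\bar W-W_*\in C([0,T];L^2)$.
\item[\textbf{(H2)}] In addition to (H1), $\bar W-W_*\in L^\infty(0,T;C^s\cap B^\sigma_{2,\infty})$, where $1<s<2$ and $0<\sigma<2$.
\end{itemize}
On the torus $C^s\subset B^s_{2,\infty}$, so one may take $\sigma=s$. The distance from a dissipative weak solution $W$ is measured by
\[
\Phi(t)=\int e(W|\bar W)(t,x)\,dx .
\]
Constants in this section depend on $\bar W$, $T$ and the framework, and not otherwise on $W$.

\subsection{Regularization of the strong solution}
We mollify $M(\brho)$ rather than $\brho$, so that the third order term produces no commutator.

\begin{lemma}\label{lem:moll}
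Assume {\rm(H1)} and let $T'<T$. For small $\eps>0$ there is $\tilde W$ as in Lemma \ref{lem:re} on $[0,T']$ such that, uniformly in time,
\begin{equation}\label{m1}
\|\nabla\tilde W\|_\infty+\|f\|_\infty+\|G\|_\infty\lesssim1,\qquad
\|\tilde W-\bar W\|_2+\|f\|_{H^1}+\|G\|_2\lesssim\varpi(\eps),
\end{equation}
where $\varpi(\eps)\to0$ as $\eps\to0$. In {\rm(Fc)}, $f=0$. Under {\rm(H2)},
\begin{equation}\label{m2}
\varpi(\eps)\lesssim\eps^{\sigma/2},\qquad\|\nabla\div\tilde u\|_\infty\lesssim\eps^{s/2-1},\qquad\|\trho-\brho\|_2\lesssim\eps^{(1+\sigma)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varpi(\eps)$ be the supremum of $\|\bar W(t',\cdot+x)-\bar W(t)\|_2$ over $|t'-t|\le\eps$ and $|x|\le\eps$. It tends to zero by (H1). By \eqref{EK}, $\bar W_t$ is a sum of first and second space derivatives of smooth functions of $\bar W$ that vanish at $W_*$. Under (H2), therefore,
\[
\|\Delta_k(\bar W(t')-\bar W(t))\|_2\lesssim2^{-k\sigma}\min(1,4^k|t'-t|).
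\]
Summing in $k$, and using the spatial regularity, we get $\varpi(\eps)\lesssim\eps^{\sigma/2}$. The same argument in $L^\infty$ shows that $\bar W$ is H\"older continuous in time, with exponent $1/2$ under (H1) and $s/2$ under (H2). Also $\brho$ is Lipschitz in $(t,x)$.

Take $J\in C_c^\infty((0,1)\times B_1)$ with integral one and vanishing first moments. For $z=(t,x)$ let $v_\eps(z)=\int J(y)v(z+\eps y)\,dy$. Set $Z=M(\brho)$ and $V=(Z,\nabla Z,\bar m)$, and define
\[
\trho=M^{-1}(Z_\eps),\qquad\tilde m=\bar m_\eps .
\]
Then $\bar W=\Psi(V)$ and $\tilde W=\Psi(V_\eps)$, where $\Psi$ is smooth and is affine in its last two arguments when the first is fixed. Hence $\tilde W\to\bar W$ uniformly, and the bounds on $\tilde W$ in \eqref{m1} hold.

Since $f=\del_t(\trho-\brho_\eps)$, the functions $f$ and $\nabla f$ are components of
\[
\del_t\big(\Psi(V_\eps)-\Psi(V)_\eps\big)=\eps^{-1}\int\del_tJ(y)\,\Psi\big(V(z+\eps y)\,|\,V_\eps(z)\big)\,dy .
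\]
By the structure of $\Psi$ and the Lipschitz continuity of $Z$, the Taylor remainder here is $O(\eps|V(z+\eps y)-V_\eps(z)|)$. This gives the bounds on $f$. The same remainder integrated against $J$ gives $\|\trho-\brho_\eps\|_2\lesssim\eps\varpi(\eps)$. If $M$ is affine, then $f=0$. Next, with $\hat\Pi=\Pi\circ\Psi$, we have $G=\div(\hat\Pi(V_\eps)-\hat\Pi(V)_\eps)$ and
\[
\del_i\big(\hat\Pi(V_\eps)-\hat\Pi(V)_\eps\big)=\int J(y)\big[D\hat\Pi(V_\eps(z))-D\hat\Pi(V(z+\eps y))\big]\del_iV(z+\eps y)\,dy .
\]
As $\nabla V$ is bounded, the bounds on $G$ follow.

Assume (H2). Then $\trho\,\nabla\div\tilde u=-\del_t(\nabla\brho)_\eps+O(1)=O(\eps^{s/2-1})$ by the H\"older continuity in time. Finally, $\brho_{tt}=\div\div\Pi(\bar W)-\Delta^2M(\brho)$, so all second space-time derivatives of $\Delta_k\brho$ are $O(2^{k(3-\sigma)})$ in $L^2$. The moment condition gives
\[
\|\brho_\eps-\brho\|_2\lesssim\sum_k2^{-k(1+\sigma)}\min(1,16^k\eps^2)\lesssim\eps^{(1+\sigma)/2}.\qedhere
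\]
\end{proof}

\subsection{An estimate below the energy norm}
An operator has \emph{order} $l$ if it is bounded from $H^{k+l}$ to $H^k$ for all real $k$. We use the following facts about paradifferential operators $T_b$, normalized by $T_1=I$; see \cite[Chapters 5 and 6]{Me}.

A symbol $b(x,\xi)$ of order $l$ that is $L^\infty$ in $x$ defines an operator of order $l$, and $T_b$ changes large frequencies by at most a bounded factor. Let $b,c$ have orders $l,l'$ and be $W^{r,\infty}$ in $x$, with $r\in\{1,2\}$. Then $T_bT_c-T_{b\sharp c}$ has order $l+l'-r$, where $b\sharp c=bc$ if $r=1$ and $b\sharp c=bc-i\nabla_\xi b\cdot\nabla_xc$ if $r=2$. For a real function $b\in W^{r,\infty}$, $T_b^*-T_b$ has order $-r$. For $b\in L^\infty$, $T_{\del_ib}=[\del_i,T_b]$ has order $1$. Lastly, for $s>1$,
\begin{equation}\label{para}
\begin{gathered}
\|(b-T_b)f\|_2\lesssim\|b\|_{C^s}\|f\|_{H^{-1}},\qquad\|(b-T_b)f\|_1\lesssim\|b\|_{C^s}\|f\|_1,\\
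\|(b-T_b)f\|_{H^2}\lesssim\|b\|_{C^{s+1}}\|f\|_2 .
\end{gathered}
\end{equation}
The first two bounds are immediate from $(b-T_b)f=\sum_k(b-S_{k-3}b)\Delta_kf$, where $S_k$ is the smooth cut-off at frequency $2^k$.

\begin{lemma}\label{lem:low}
Assume {\rm(H2)}, and {\rm(Fa)} or {\rm(Fb)}. For every $K\ge1$ there is a Lipschitz function $L(t)\ge0$ such that, for a.e. $t$ and with constants independent of $K$,
\begin{gather}
K^2\|\rho-\brho\|_2^2\lesssim L^2+\Phi,\qquad|L'|\lesssim L+\Phi^{1/2}+K^{d/2+1}(L^2+\Phi),\label{low1}\\
L(0)\lesssim K\Phi(0)^{1/2}+K^{d/2+1}\Phi(0).\label{low2}
\end{gather}
\end{lemma}

\begin{proof}
Put $n=\rho-\brho$, $j=m-\bar m$ and $\|f\|_*=\|\langle D/K\rangle^{-d-2}f\|_2$. Then
\begin{equation}\label{star}
\|f\|_*\le\|f\|_2,\qquad\|f\|_*+K^{-1}\|\nabla f\|_*\lesssim K^{d/2}\|f\|_1 .
\end{equation}
Uniformly in $K$, the norm $\|f\|_*$ is equivalent to the infimum of $\|f_0\|_2+K^{d+2}\|f_1\|_{H^{-d-2}}$ over $f=f_0+f_1$. So operators of order $0$ are uniformly bounded for it. Set
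\[
\mathcal R=\|n\|_2+\|\jD^{-1}j\|_*+K^{-1}\Phi^{1/2}+K^{d/2}(\Phi+K^2\|n\|_2^2).
\]
Write $f\equiv g$ if $\|f-g\|_*\lesssim\mathcal R$, and $f\equiv_1g$ if $\jD^{-1}f\equiv\jD^{-1}g$. Thus $\equiv$ ignores operators of order $0$ applied to $n$ and of order $-1$ applied to $j$, while $\equiv_1$ ignores one order more. Symbols of paradifferential operators are always evaluated on $\bar W$, and we omit the bars in them.

\emph{Step 1: paralinearization.} Subtracting the equations gives $n_t+\div j=0$ and
\[
j_t+\div\big(D\Pi(\bar W)(n,\nabla n,j)\big)-\nabla\Delta(M'(\brho)n)=\nabla\Delta M(\rho|\brho)-\div\Pi(W|\bar W)\equiv_10,
\]
by Lemma \ref{lem:e} and \eqref{star}. By \eqref{e1}, $j=j_1+j_2$ with $\|j_1\|_1\lesssim\Phi$ and $\|j_2\|_2\lesssim\Phi^{1/2}$. Hence
\[
\|j_2\|_{H^{-1}}\lesssim\|\jD^{-1}j_2\|_*+K^{-1}\|j_2\|_2\lesssim\mathcal R .
\]
So \eqref{para} allows us to replace every product on the left by a paraproduct. Expanding, and using $(M''-\kappa)\nabla\rho=\rho\nabla\kappa$, we find
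\begin{equation}\label{j}
\begin{aligned}
j_t+T_u\cdot\nabla j+T_u\div j&\equiv_1T_{M'}\nabla\Delta n+(T_{\rho\nabla\kappa}\cdot\nabla)\nabla n+T_{\rho\nabla\kappa}\Delta n\\
&\equiv_1T_\rho\nabla\div T_\kappa\nabla n .
\end{aligned}
\end{equation}

\emph{Step 2: symmetrization.} Define
\[
\theta=-\jD^{-2}\div j,\qquad v=T_{1/\rho}(j-T_un),\qquad\omega=\jD^{-2}\curl v .
\]
Since $\bar u_t-\nabla(\Delta M(\brho)/\brho)$ is bounded, $T_{u_t}$ has order $1$. Thus the second line of \eqref{j} gives $v_t+T_u\cdot\nabla v\equiv_1\nabla\div T_\kappa\nabla n$, and so
\begin{equation}\label{om}
\omega_t+T_u\cdot\nabla\omega\equiv0 .
\end{equation}
Up to an operator of order $2$, the divergence of the right side of the first line of \eqref{j} is $\Delta(T_{M'}\Delta n+T_{\rho\nabla\kappa-\kappa\nabla\rho}\cdot\nabla n)$. With $a=\sqrt{\rho\kappa}$ this yields
\[
n_t+\Delta\theta\equiv0,\qquad\theta_t+2T_u\cdot\nabla\theta\equiv T_{a^2}\Delta n+T_{a^2\nabla\log(\kappa/\rho)}\cdot\nabla n .
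\]
Let $b=(a\rho)^{-1/2}$, $w=a\nabla\log\rho$, $X=T_{ab}n$, $Y=T_b\theta$ and $\mathsf A=\div T_a\nabla$. For positive $c\in W^{2,\infty}$ with $1/c$ bounded, $\mathsf AT_c=T_{ac}\Delta+T_{ac\nabla\log(ac^2)}\cdot\nabla$ up to order $0$. Since $ab^2=1/\rho$ and $a(ab)^2=\kappa$, we obtain
\begin{equation}\label{XY}
X_t\equiv-\mathsf AY-T_w\cdot\nabla Y,\qquad Y_t\equiv\mathsf AX-T_w\cdot\nabla X-2T_u\cdot\nabla Y .
\end{equation}

Put $\mathbf Z=(X,Y,\omega,\jD^{-2}n,\jD^{-3}j)$. The time derivatives of the last two components are $\equiv0$. By \eqref{om} and \eqref{XY}, $\mathbf Z_t\equiv\mathcal L\mathbf Z$, where $\mathcal L+\mathcal L^*$ has order $0$. The operator $\mathcal L$ is a constant matrix times $\mathsf A$, plus first order terms with Lipschitz coefficients.

The difference $n-T_{1/(ab)}X$ is of order $-2$ in $n$. The differences $\theta-T_{1/b}Y$ and $\jD^{-2}\curl j-T_\rho\omega$ are of order $-2$ in $j$ and $-1$ in $n$. By interpolation,
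\begin{equation}\label{ell}
\|n\|_2\lesssim\|X\|_2+\|\jD^{-2}n\|_2,\qquad\|\mathbf Z\|_*\simeq\|n\|_*+\|\jD^{-1}j\|_* .
\end{equation}

\emph{Step 3: frequency cut-off.} Let $\chi_0\in C_c^\infty(\R)$ equal $1$ near $0$, and let
\[
P=T_{\chi_0(K^{-2}a|\xi|^2)},\qquad L=K\|P\mathbf Z\|_2 .
\]
The symbol of $P$, its first two $x$-derivatives and its time derivative are of order $0$, uniformly in $K$. Its Poisson bracket with $a|\xi|^2$ vanishes. Hence $[\del_t-\mathcal L,P]$ has order $0$, uniformly in $K$. Both this commutator and $P$ annihilate frequencies above $CK$, so both are bounded from $\|\cdot\|_*$ to $L^2$. It follows that $P\mathbf Z$ is bounded in $H^2$, is Lipschitz in time with values in $L^2$, and satisfies $\|(\del_t-\mathcal L)P\mathbf Z\|_2\lesssim\mathcal R$. The $L^2$ energy estimate gives $|L'|\lesssim L+K\mathcal R$. Also $L\lesssim K\|\mathbf Z\|_*$, which gives \eqref{low2}.

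The operator $I-P$ annihilates frequencies below $cK$. By \eqref{ell},
\[
K\|n\|_2\lesssim L+\|n\|_{H^1},\qquad K\|\jD^{-1}j\|_*\lesssim L+\|n\|_{H^1}+\|j\|_*\lesssim L+\Phi^{1/2}+K^{d/2}\Phi .
\]
These two bounds give \eqref{low1}.
\end{proof}

\subsection{Stability for constant and general capillarity}

\begin{theorem}\label{th:holder}
Assume {\rm(Fa)} or {\rm(Fb)}, and let $\bar W$ satisfy {\rm(H2)} with
\begin{equation}\label{cond}
(d+2)(2-s)<2\sigma .
\end{equation}
For each $T'<T$ there are $c,C>0$ such that every dissipative weak solution with $\Phi(0)\le c$ satisfies
\[
\Phi(t)\le C\,\Phi(0)^{\sigma/(\sigma+2-s)}\qquad\text{for a.e. }t<T' .
\]
In particular, a dissipative weak solution with the data of $\bar W$ coincides with $\bar W$ on $(0,T)$. On $\T^d$ it suffices that $\inf\brho>0$ and $\bar W\in L^\infty(0,T;C^s)$ with $1+\frac d{d+4}<s<2$, and then $\Phi(t)\le C\Phi(0)^{s/2}$.
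\end{theorem}

\begin{proof}
Take $\tilde W$ from Lemma \ref{lem:moll}, and put $K=\eps^{s/2-1}$, $n=\rho-\brho$ and $\tilde\Phi=\int e(W|\tilde W)\,dx$. By \eqref{e1}, \eqref{m1} and \eqref{m2},
\[
\tilde\Phi+\eps^\sigma\simeq\Phi+\eps^\sigma,\qquad K^2\|\trho-\brho\|_2^2\lesssim\eps^\sigma .
\]
At each time, the four terms on the right of \eqref{re} are bounded by multiples of
\[
\tilde\Phi,\qquad K\|\rho-\trho\|_2\tilde\Phi^{1/2},\qquad\varpi\tilde\Phi^{1/2}+\tilde\Phi,\qquad\varpi\tilde\Phi^{1/2}.
\]
For the third we used $|m-\rho\tilde u|\lesssim|W-\tilde W|$, \eqref{e1}, and the $L^2$ and $L^\infty$ bounds on $\tilde g$. Therefore
\[
\Phi(t)\lesssim\Phi(0)+\eps^\sigma+\|n(t)\|_2^2+\int_0^t\big(\Phi+K^2\|n\|_2^2\big)\,dt' .
\]
Let $\mathcal Y=\Phi+L^2$, with $L$ from Lemma \ref{lem:low}. Then $|(L^2)'|\lesssim\mathcal Y+K^{d+2}\mathcal Y^2$, and the term $\|n(t)\|_2^2\lesssim K^{-2}\mathcal Y(t)$ can be absorbed for small $\eps$. Condition \eqref{cond} says that $K^{d+2}\eps^\sigma\to0$. So if $\eps$ is small and $K^2\Phi(0)\le\eps^\sigma$, then $\mathcal Y(0)\lesssim\eps^\sigma$ and
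\[
\mathcal Y(t)\le C\eps^\sigma+C\int_0^t\big(\mathcal Y+K^{d+2}\mathcal Y^2\big)\,dt'\qquad\text{for a.e. }t<T' .
\]
The right side is continuous in $t$. As long as it is at most $K^{-d-2}$, Gronwall's lemma bounds it by $C\eps^\sigma e^{2CT}$, which is smaller than $K^{-d-2}$ for small $\eps$. Hence $\Phi\lesssim\eps^\sigma$ on $(0,T')$. Choose $\eps=\Phi(0)^{1/(\sigma+2-s)}$ if $\Phi(0)>0$, and let $\eps\to0$ otherwise.
\end{proof}

\begin{remark}[Sobolev solutions on the line]
The solutions of \cite{BDD} with $\bar W-W_*\in C([0,T];H^\sigma(\R))$, $3/2<\sigma<2$, satisfy (H2) with $s=\sigma-1/2$. Condition \eqref{cond} then reads $\sigma>3/2$. So they are all covered, although $\bar u_{xx}$ need not be a function.
\end{remark}

\begin{remark}[The linear estimate]
The estimate $\Phi(t)\le C\Phi(0)$ of \cite{GLT} does need second derivatives. On $\T^d$, take $\kappa$ constant and $p'=2\rho$, and let $\bar W$ conserve energy. Then $(l^2\brho,l^3\bar m)(lt,x)$ is a conservative solution with $\Phi(0)=O(|l-1|^2)$. A linear estimate would bound the time difference quotients of $\nabla\brho$ in $L^2$ for $t>0$, and so force $\nabla\div\bar m(t)\in L^2$ for a.e. $t$.
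\end{remark}

\subsection{Stability for quantum hydrodynamics}

\begin{theorem}\label{th:qhd}
Assume {\rm(Fc)} and {\rm(H1)}. Every dissipative weak solution satisfies $\Phi(t)\le C\Phi(0)$ for a.e. $t<T$.
\end{theorem}

\begin{proof}
Now $\lambda=0$, $f=0$ and $M(\rho|\trho)=0$. So \eqref{re}, \eqref{e1} and \eqref{m1} give
\[
\tilde\Phi(t)\le\tilde\Phi(0)+C\int_0^t\big(\tilde\Phi+\varpi(\eps)^2\big)\,dt',
\]
with $C$ independent of $\eps$ and $T'$. By Gronwall's lemma and \eqref{e1}, $\Phi(t)\lesssim\Phi(0)+\varpi(\eps)^2$. Let $\eps\to0$ and $T'\to T$.
\end{proof}

\section{Failure of weak-strong uniqueness in the Lipschitz class}\label{sec:fail}

\subsection{Assumptions and the forced system}
In this section $\Omega=\R^d$, $d\ge2$, $h$ is arbitrary, and $(\rho\kappa)'(\rho_*)\ne0$. Rescaling density and time, we assume $\rho_*=\kappa(1)=1$. Let
\[
\ell=\int_1^\rho\sqrt{\kappa(r)/r}\,dr .
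\]
We regard $a=\sqrt{\rho\kappa}$ and $g=h'(\rho)$ as functions of $\ell$. Then
\[
\mu=g-a\Delta\ell-\tfrac12|\nabla\ell|^2,\qquad a=1+a_1\ell+O(\ell^2),\qquad g=g_1\ell+O(\ell^2),\qquad a_1\ne0 .
\]
We add a scalar Reynolds stress $R(t,x)\ge0$ to the system:
\begin{equation}\label{EKR}
\rho_t+\div m=0,\qquad m_t+\div\Pi(W)+\nabla R=\nabla\Delta M(\rho).
\end{equation}
A \emph{smooth solution} is one with $R\in C_c^\infty(\R^{1+d})$, $\inf\rho>0$ and $W-W_*\in C^1([0,T];H^\infty)$. It satisfies
\begin{equation}\label{en}
\frac d{dt}\int\eta(W)\,dx=\int R\div u\,dx .
\end{equation}
The next lemma is a variant of the theory of \cite{BDD}. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cauchy}
{\rm(a)} Let $R\in C_c^\infty$, $W_0-W_*\in H^\infty$ and $\|W_0-W_*\|_\infty\le1/4$. Then \eqref{EKR} has a local smooth solution. It can be continued as long as $\|W-W_*\|_\infty\le1/4$ and $\int\|\nabla W\|_\infty dt$ stays bounded. On such an interval, for $k=0$ and for odd $k\ge3$,
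\[
\|W(t)-W_*\|_{H^k}\le C_k\big(\|W_0-W_*\|_{H^k}+\|R\|_{L^1_tH^{k+1}}\big)\exp\Big(C_k\int_0^t1+\|\nabla W\|_\infty+\|\nabla R\|_\infty\,dt'\Big).
\]
{\rm(b)} Let $(W^1,R^1)$ and $(W^2,R^2)$ be smooth solutions on $[0,T]$ with $\|W^i-W_*\|_\infty\le1/16$. Put $\tilde W^y=W^1+W^2(\cdot-y)-W_*$. For large $|y|$ there is a smooth solution $W^y$ on $[0,T]$ with data $\tilde W^y(0)$ and stress $R^1+R^2(\cdot-y)$. As $|y|\to\infty$, $W^y-\tilde W^y\to0$ in $C([0,T];H^k)$ for every $k$.
\end{lemma}

To remove the stress we use the following known result. It is the isotropic case of the convex integration lemma of Chen, Vasseur and Yu \cite[Sections 1.3 and 3]{CVY}; see also \cite{DS,DFM}.

\begin{lemma}\label{lem:ci}
Let $\rho>0$, $m$ and $R\ge0$ be continuous on $\R^{1+d}$, $d\ge2$, with $\{R>0\}$ bounded. There are infinitely many bounded vector fields $w$, each with a bounded traceless symmetric matrix field $U$, both vanishing outside $\{R>0\}$, such that $\div w=0$ and $w_t+\div U=0$ in distributions, and
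\[
\frac{(m+w)\otimes(m+w)}\rho=\frac{m\otimes m}\rho+U+R\,\mathbb I\qquad\text{a.e.}
\]
\end{lemma}

If $(\rho,m)$ solves \eqref{EKR}, then $(\rho,m+w)$ solves \eqref{EK}, and its energy density is $\eta(W)+\frac d2R$. So we look for a nonzero stress that vanishes at $t=0$ and makes $\int\eta(W)+\frac d2R\,dx$ decrease.

\subsection{Function spaces}
Let $\T=\R/2\pi\Z$, $H=H^{1/3}(\T)$ and $B=H\cap L^\infty(\T)$. The space $B$ is an algebra. For a space $Y$ of functions of $(t,y)\in I\times\T$, where $I$ is an interval of length at most one, put
\[
\|f\|_{\mathcal W(Y)}=\inf\Big\{\int_{\R^d}\|f_\xi\|_Y\,d\xi\ :\ f(t,x)=\int_{\R^d}e^{i\xi\cdot x}f_\xi(t,x_2)\,d\xi\Big\}.
\]
We use
\[
X^r=\mathcal W(L^r_tB),\qquad\cH^r=\mathcal W(L^r_tH),\qquad\cS=X^2\cap\cH^\infty,\qquad\cA=\mathcal W(L^\infty_t),
\]
where in $\cA$ the fibres $f_\xi$ do not depend on $y$.

The following facts are checked on the fibres. We have $\cA\subset X^\infty\subset X^2\subset X^1\subset\cH^1$ and $X^r\subset L^r_tL^\infty_x$. Products satisfy $X^2\cdot X^2\subset X^1$, $X^\infty\cdot X^r\subset X^r$, and $\cA$ multiplies each of the spaces. Complex conjugation and convolution in $x$ with an $L^1$ kernel are bounded on each of them. Moreover,
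\begin{equation}\label{bern}
\|f\|_\cA\lesssim\|f\|_{C^1_tH^d},\qquad\|f\|_{X^\infty}\lesssim r^{1/2}\|f\|_{\cH^\infty}\quad\text{if }\operatorname{supp}\hat f\subset\{|\xi|\le r\},\ r\ge1 .
\end{equation}
The second bound holds because the fibres can be taken to have $O(r)$ Fourier modes. Since $H\subset L^6(\T)$, every interval $I'$ of length at most one satisfies
\begin{equation}\label{slab}
\frac1{|I'|}\int_{I'}|f|\,dx_2\lesssim|I'|^{-1/6}\|f\|_{\cH^\infty}.
\end{equation}

\begin{lemma}\label{lem:str}
Let $\sL\psi=i\psi_t+\Delta\psi-g_1\Re\psi$. There is $T_0\in(0,1]$ such that, for $t_1\in I\subset[0,T_0]$ and $\psi\in C^1(I;H^\infty)$,
\[
\|\psi\|_\cS\lesssim\|\hat\psi(t_1)\|_1+\|\sL\psi\|_{\cH^1},\qquad\|\psi\|_\cA\lesssim\|\hat\psi(t_1)\|_1+\|\sL\psi\|_{\mathcal W(L^1_t)} .
\]
\end{lemma}

\begin{proof}
We have $e^{it\Delta}(e^{i\xi\cdot x}f(x_2))=e^{i\xi\cdot x-it|\xi|^2}(e^{it\del_y^2}f)(x_2-2t\xi_2)$. Zygmund's inequality \cite{Zy} states that $\|e^{it\del_y^2}f\|_{L^4(\T\times\T)}\lesssim\|f\|_{L^2(\T)}$. Since $1/3>1/4$, Sobolev embedding turns it into $\|e^{it\del_y^2}f\|_{L^2_tB}\lesssim\|f\|_H$. For $g_1=0$ both estimates now follow from Duhamel's formula and Minkowski's inequality. The term $g_1\Re\psi$ is absorbed when $|g_1|T_0$ is small.
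\end{proof}

\subsection{Extraction of energy from a wave packet}
Fix an integer $k_0\ge10$, and a function $\chi\in C_c^\infty((0,2))$ with $\chi\ge0$ and $\sum_{k\in\Z}\chi(\cdot-k)=1$. For a large integer $\nu$ set
\[
\delta=\nu^{-8},\quad\tau=2\pi\nu^{-2},\quad K=\nu^{240},\quad\vartheta=(\nu K)^{-2},\quad N=K^{k_0},\quad s=1+\frac1{240k_0}.
\]
The wave will have frequency $N$. The grating will have period $2\pi/\nu$ and lines of width $2/K$. The stress will consist of two pulses of duration $2\vartheta$, separated by the time $\tau$ after which the grating reproduces itself under the Schr\"odinger flow (the Talbot effect). We have not optimized the exponents.

\begin{lemma}[Building block]\label{lem:block}
There are numbers $E_\nu$, comparable to a fixed negative power of $\nu$, such that the following holds for large $\nu$. Let $t_0\in[0,T_0/2]$ and $\lambda_1,\lambda_2\in[0,1]$, with $\lambda_2=0$ unless $\lambda_1=1$. Put
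\[
\chi_1(t)=\lambda_1\chi\Big(\frac{t-t_0}\vartheta\Big),\qquad\chi_2(t)=\lambda_2\chi\Big(\frac{t-t_0-\tau}\vartheta\Big).
\]
Then on $[0,T_0]$ there are smooth solutions $\bar W$ of \eqref{EK} and $(W,R)$ of \eqref{EKR}, with the same data and with $R\ge0$, such that
\begin{gather}
\|W-W_*\|_\infty\le N^{-1/2},\qquad\|W-W_*\|_{H^\sigma}\lesssim KN^{\sigma-1/2}\quad(0\le\sigma\le1),\label{b1}\\
\int R\,dx=E_\nu(\chi_1+\delta^2\chi_2),\qquad\int R\div u\,dx\le E_\nu(\chi_1-\nu^2\chi_2).\label{b2}
\end{gather}
The solution $\bar W$ also satisfies \eqref{b1}, and $\|\bar W-W_*\|_{C^s}\le1/\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1: the data and the stress.} Let $\Lambda=\delta\nu^{-1/2}K^{1/6}$, $\Theta=Nx_1-N^2(t-t_0)$, and
\[
\beta(x)=\chi\Big(\frac{x_1}{2\pi N}\Big)\chi\Big(\frac{x_2}K\Big)\prod_{i\ge3}\chi(x_i),\qquad\Gamma(y)=\sum_{k\in\Z}\chi\Big(K\Big(y-\frac{2\pi k}\nu\Big)\Big),\qquad\gamma=\Lambda\Gamma .
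\]
Then $\|\hat\beta\|_1\lesssim1$ and $\|\del_y^k\gamma\|_H\lesssim\delta K^k$. The Fourier coefficients of $\del_y^k\gamma$ have $\ell^1$ norm $O(\Lambda K^k)$. Define $R=R_1+R_2$ by
\[
R_1=\frac{\chi_1(t)}{N^2\vartheta}\,\beta(x)\gamma(x_2),\qquad R_2=\frac{\delta^2\chi_2(t)}{N^2\vartheta}\,\beta(x)\gamma(x_2)\,(1-\sgn(a_1)\sin\Theta),
\]
and let $E_\nu=N^{-2}\vartheta^{-1}\int\beta\gamma\,dx\simeq\nu\Lambda/(N\vartheta)$. The partition of unity gives $\int\chi=1$ and $\hat\chi(2\pi N^2)=0$. So $\int\beta\sin\Theta\,dx_1=0$, and the identity in \eqref{b2} holds. Also
\begin{equation}\label{R}
\|\nabla^kR_1\|_{\cH^1}\lesssim\delta K^kN^{-2},\qquad\|R_2\|_{\cH^1}\lesssim\delta^3N^{-2},\qquad\|\nabla R\|_{X^\infty}\lesssim K^3N^{-1}.
\end{equation}

Let $\psi_b$ solve $\sL\psi_b=0$ with $\psi_b(t_0)=\delta N^{-2}\beta e^{iNx_1}$. By Lemma \ref{lem:str}, $\|\nabla^k\psi_b\|_\cA\lesssim\delta N^{k-2}$. Write $\psi_b(0)=\ell_0+i\phi_0$, and take the initial data $\ell=\ell_0$, $u=\nabla\phi_0$. The support of $\beta$ has measure $O(NK)$, so
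\begin{equation}\label{data}
\|W_0-W_*\|_{H^k}+\|R\|_{L^1_tH^{k+1}}\le C_kKN^{k-1/2}.
\end{equation}

\emph{Step 2: a Schr\"odinger formulation.} Let $W$ be the local solution of \eqref{EKR}. Put
\[
\phi^0=\phi_0-\int_0^t\big(\tfrac12|u|^2+\mu+R\big)\,dt',\qquad v=u-\nabla\phi^0 .
\]
Then $v(0)=0$ and
\begin{equation}\label{v}
\del_tv_i=\sum_ju_j(\del_iv_j-\del_jv_i)+(1-\rho^{-1})\del_iR .
\end{equation}
Let $\sB=\jD^{-2}\div$, which has an $L^1$ kernel. Set $\phi=\phi^0-\sB v$ and $\tilde v=v+\nabla\sB v$, so that
\[
u=\nabla\phi+\tilde v,\qquad\div u=\Delta\phi+\sB v .
\]
The continuity equation reads $\ell_t+u\cdot\nabla\ell+a\div u=0$. Hence $\psi=\ell+i\phi$ satisfies
\begin{equation}\label{psi}
\sL\psi=R+F,\qquad F=Q(\psi)+F_1,\qquad\psi(0)=\psi_b(0),
\end{equation}
where
\begin{align*}
Q(\psi)&=-a_1(\Re\psi)\Delta\psi-\tfrac12\nabla\psi\cdot\nabla\psi,\\
F_1&=-(a-1-a_1\ell)\Delta\psi+(g-g_1\ell)-i\tilde v\cdot\nabla\psi+\tfrac12|\tilde v|^2-ia\sB v+\sB v_t .
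\end{align*}

\emph{Step 3: existence on $[0,T_0]$.} Suppose that on $[0,t]\subset[0,T_0]$
\begin{equation}\label{boot}
\|W-W_*\|_\infty\le N^{-1/4},\quad\|\nabla W\|_{L^1_tL^\infty_x}\le1,\quad\|F\|_{X^1}\le\delta N^{-2},\quad\|v_t\|_{X^1}\le N^{-5/2}.
\end{equation}
These quantities are continuous in $t$, because $\|f\|_{X^1}\lesssim\|f\|_{L^1_tH^d}$, and the bounds hold for small $t$. We shall improve each of them.

By Lemma \ref{lem:cauchy}(a), \eqref{data} and interpolation, $\|W-W_*\|_{H^k}\le C_kKN^{k-1/2}$ for all real $k\ge0$. So $\psi$ and $v$ are $O(N^{k+C})$ in $C^1_tH^k$, with $C$ independent of $k$. Call a function \emph{negligible} if its $\cA$ norm is $O(N^{-k})$ for every $k$. Since $\nu$ is a positive power of $N$, \eqref{bern} shows that the parts of $\psi$, $v$ and their space derivatives at frequencies above $\nu N$ are negligible. Thus, up to negligible errors, each derivative costs a factor $O(\nu N)$ in all our norms.

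Lemma \ref{lem:str}, \eqref{bern}, \eqref{R} and \eqref{boot} now give
\[
\|\psi\|_\cS\lesssim\delta N^{-2},\qquad\|\psi\|_{X^\infty}\lesssim\delta\nu^{1/2}N^{-3/2},\qquad\|v\|_{X^\infty}\le N^{-5/2},
\]
and hence $\|\tilde v\|_{X^\infty}\lesssim\nu N^{-3/2}$ and $\|u\|_{X^2}\lesssim\nu\delta N^{-1}$.

Multiplication by a fixed smooth function of $\ell$ is uniformly bounded on $X^r$. Indeed, its Taylor polynomials are bounded multipliers because $\|\ell\|_{X^\infty}\le1$. The remainder of order $k$ is $O(N^{C-k/4})$ in $C^1_tH^d$, by the first bound in \eqref{boot}. The product rules therefore yield
\begin{equation}\label{F}
\|Q(\psi)\|_{X^1}\lesssim\nu^2\delta^2N^{-2},\qquad\|F_1\|_{X^1}\lesssim N^{-5/2}.
\end{equation}
Here the six terms of $F_1$ are bounded, in order, by multiples of $N^{-7/2}$, $N^{-4}$, $\nu^2\delta N^{-5/2}$, $\nu^2N^{-3}$, $N^{-5/2}$ and $N^{-5/2}$. From \eqref{v},
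\[
\|v_t\|_{X^1}\lesssim\|u\|_{X^2}\|\nabla v\|_{X^\infty}+\|\ell\|_{X^2}\|\nabla R\|_{X^\infty}\lesssim\nu^2\delta N^{-5/2}+K^3N^{-3}.
\]
Finally, $\|W-W_*\|_\infty\lesssim\nu^{3/2}\delta N^{-1/2}$ and $\|\nabla W\|_{L^1_tL^\infty_x}\lesssim\nu^2\delta$. For large $\nu$ these estimates improve \eqref{boot}. So $W$ exists on $[0,T_0]$, and all the bounds of this step, including \eqref{b1}, hold there.

The case $R=0$ gives $\bar W$. That flow is irrotational, so $v=0$ by \eqref{v}. The same argument can then be run with fibres independent of $y$, using the second estimate of Lemma \ref{lem:str}. It gives $\|\psi\|_\cA\lesssim\delta N^{-2}$. As $N^{s-1}=\nu$,
\[
\|\bar W-W_*\|_{C^s}\lesssim(\nu N)^{s+1}\delta N^{-2}\le\nu^{-4}.
\]

For the forced solution, $|\int R_1\div u\,dx|\le\|u\|_\infty\|\nabla R_1\|_1\lesssim N^{-1/2}KE_\nu\chi_1$. It remains to estimate the contribution of $R_2$ to \eqref{b2}, and for this we may assume $\lambda_1=1$.

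\emph{Step 4: the scattered wave.} Define $\zeta$ and $\psi_s$, both zero for $t\le t_0$, by
\[
\sL\zeta=R_1,\qquad\sL\psi_s=-a_1(\Re\zeta)\Delta\psi_b .
\]
By Lemma \ref{lem:str}, $\|\nabla^k\zeta\|_\cS\lesssim\delta K^kN^{-2}$ and $\|\nabla^k\zeta\|_\cA\lesssim\Lambda K^kN^{-2}$. By \eqref{R}, \eqref{psi} and \eqref{F}, $\|\psi-\psi_b-\zeta\|_\cS\lesssim\nu^2\delta^2N^{-2}$. The frequencies of $\psi_b$ and $\zeta$ above $\nu N$ are negligible too, so
\[
\|Q(\psi)-Q(\psi_b+\zeta)\|_{X^1}\lesssim\nu^4\delta^3N^{-2}\simeq\tau^2\delta^2N^{-2}.
\]
The terms of $Q(\psi_b+\zeta)$ in which a derivative falls on $\zeta$ are $O(KN^{-3})$ in $X^1$. The remaining terms are $\sL\psi_s$ and $Q(\psi_b)=O_\cA(\delta^2N^{-2})$. Thus
\begin{equation}\label{exp}
N^2\psi=N^2\zeta+N^2\psi_s+O_\cA(\delta)+O_{\cH^\infty}(\tau^2\delta^2).
\end{equation}

Shift time so that $t_0=0$, and work on $[0,2\tau]$. For $k\in\{1,2\}$, the functions $N\del_1\beta^k$, $K\del_2\beta^k$ and $\Delta\beta^k$ are bounded in $\cA$. Hence, for $l\in\{0,1\}$ and periodic $f=f(t,x_2)$,
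\begin{equation}\label{wkb}
\big\|\sL(\beta^ke^{il\Theta}f)-\beta^ke^{il\Theta}(i\del_t+\del_y^2)f\big\|_{\cH^1}\lesssim\tau\sup_t\big(\|f\|_H+K^{-1}\|\del_yf\|_H\big).
\end{equation}
For constant $f$ the same bound holds in $\mathcal W(L^1_t)$. Put $\gamma^t=e^{it\del_y^2}\gamma$, and note that $\|\gamma^t-\gamma^{t'}\|_H\lesssim\tau\delta$ for $|t-t'|\le2\vartheta$. Lemma \ref{lem:str} and \eqref{wkb} give
\[
\Delta\psi_b=-\delta\beta e^{i\Theta}+O_\cA(\tau\delta),\qquad N^2\zeta=-i\beta\gamma^t+O_{\cH^\infty}(\tau\delta).
\]
The second formula holds for $t\ge2\vartheta$; on $[0,2\vartheta]$ its error is $O(\delta)$. Therefore
\[
N^2\sL\psi_s=a_1\delta\beta^2e^{i\Theta}\Im\gamma^t+O_{\cH^1}(\tau^2\delta^2),
\]
and one more application of \eqref{wkb} gives
\[
N^2\psi_s=-ia_1\delta\beta^2e^{i\Theta}\int_0^te^{i(t-t')\del_y^2}\,\frac{\gamma^{t'}-\gamma^{-t'}}{2i}\,dt'+O_{\cH^\infty}(\tau^2\delta^2).
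\]
The frequencies of $\gamma$ lie in $\nu\Z$, and $\tau\nu^2=2\pi$. So at $t=\tau$ the integral equals $\frac\tau{2i}(\gamma-\langle\gamma\rangle)$, where $\langle\cdot\rangle$ is the mean over $\T$. On $[\tau,\tau+2\vartheta]$ it changes by $O(\tau^2\delta)$ in $H$. Taking imaginary parts in \eqref{exp}, we obtain on that interval
\begin{equation}\label{phi}
N^2\phi=N^2\Im\zeta-\tfrac12a_1\delta\tau\Lambda\,\beta^2(\Gamma-\langle\Gamma\rangle)\sin\Theta+O_\cA(\delta)+O_{\cH^\infty}(\tau^2\delta^2).
\end{equation}

\emph{Step 5: the work of the second pulse.} Let $\mathfrak p=\beta\Gamma/\int\beta\Gamma\,dx$. This probability density is $O(1/(N\nu))$. It is supported in a union of boxes of width $2/K$ in $x_2$ and of total measure $O(N\nu)$. We have $\int R_2\div u\,dx=\int\phi\Delta R_2+R_2\sB v\,dx$. Using $\|\phi\|_\infty\le N^{-3/2}$ for the terms in which a derivative falls on $\mathfrak p$, we get
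\[
\int R_2\div u\,dx=E_\nu\delta^2\chi_2\Big(\sgn(a_1)\int N^2\phi\,\mathfrak p\sin\Theta\,dx+O(1)\Big).
\]
Insert \eqref{phi}. The term with $\zeta$ is $O(K\Lambda/N)$, after an integration by parts in $x_1$. By \eqref{slab}, the two error terms contribute $O(\delta+\tau^2\delta^2K^{1/6})=O(\nu^{20})$. Since $\langle\Gamma\rangle=O(\nu/K)$, the main term is
\[
-\tfrac12|a_1|\delta\tau\Lambda\int\beta^2(\Gamma-\langle\Gamma\rangle)\,\mathfrak p\sin^2\Theta\,dx\le-c\,\delta\tau\Lambda=-2\pi c\,\nu^{43/2}.
\]
As $\delta^2\nu^{43/2}=\nu^{11/2}$, the inequality in \eqref{b2} holds for large $\nu$.
\end{proof}

\subsection{Superposition and non-uniqueness}

\begin{theorem}\label{th:counter}
Let $\Omega=\R^d$, $d\ge2$, let $h$ be arbitrary, and suppose $(\rho\kappa)'(\rho_*)\ne0$. For every $\sigma\in(0,1/2)$ there is $s>1$ with the following property. For every $\eps>0$ there are $T>0$ and an energy conserving solution $\bar W\in C^\infty([0,T]\times\R^d)$ of \eqref{EK} such that
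\[
\bar W-W_*\in C([0,T];H^\sigma),\qquad\sup_{t\le T}\|\bar W(t)-W_*\|_{C^s}\le\eps,
\]
and there are infinitely many dissipative weak solutions with data $\bar W(0)$. Their density is smooth and lies in $[\rho_*/2,2\rho_*]$. Their energy agrees for a.e. $t$ with a continuous, strictly decreasing function that starts from the initial energy.
\end{theorem}

\begin{proof}
We may assume that $\eps$ is small. Take $k_0\ge5/(\frac12-\sigma)$ and the corresponding $s$. Choose $\theta_1\in C_c^\infty((1/8,8))$ and $\theta_2\in C_c^\infty((1/4,4))$ with values in $[0,1]$, such that $\theta_1=1$ on $[1/4,4]$ and $\theta_2=1$ on $[1/2,2]$. Let $\nu_0$ be a large power of two, and $T=1/\nu_0$.

For each power of two $\nu\ge\nu_0$ and each integer $k$ with $0\le k\vartheta\le8/\nu$, take the block of Lemma \ref{lem:block} with
\[
t_0=k\vartheta,\qquad\lambda_1=\theta_1(\nu k\vartheta),\qquad\lambda_2=\theta_2(\nu k\vartheta).
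\]
There are at most $K^3$ blocks for each $\nu$. By \eqref{b1}, the norms in $C([0,T];H^\sigma\cap L^\infty)$ of all the blocks add up to at most $C\sum_\nu K^4N^{\sigma-1/2}\le C/\nu_0$.

Enumerate the blocks as $(W^i,\bar W^i,R^i)$, $i\ge1$. We translate them in space one after another, keeping the same names. Lemma \ref{lem:cauchy}(b) gives smooth solutions $W^{(i)}$ with stress $R^1+\dots+R^i$, and $\bar W^{(i)}$ with no stress, both with data $W_*+\sum_{l\le i}(W^l(0)-W_*)$. Set $W^{(0)}=\bar W^{(0)}=W_*$, and let $B_i$ be the ball of radius $i$. We take the $i$-th translation so large that, uniformly on $[0,T]$:
\begin{itemize}
\item[(1)] the spatial support of $R^i$ misses $B_i$ and the supports of the earlier stresses;
\item[(2)] $\|W^{(i)}-W^{(i-1)}-(W^i-W_*)\|_{H^{i+d+2}}\le2^{-i}\eps$ and $\|W^i-W_*\|_{C^i(B_i)}\le2^{-i}$, and the same holds with bars;
\item[(3)] $|\div u^{(i)}-\div u^l|<1$ on the support of $R^l$, for all $l\le i$;
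\item[(4)] $\|\bar W^{(i)}-W_*\|_{C^s}<\eps$.
\end{itemize}
This is possible because smooth solutions tend to $W_*$ at infinity together with their derivatives. For (4) we also use $1/\nu_0<\eps$, and the fact that $\|f_1+f_2(\cdot-y)\|_{C^s}\to\max_l\|f_l\|_{C^s}$ as $|y|\to\infty$, for $f_l\in H^\infty$. The smallness required by Lemma \ref{lem:cauchy}(b) follows from (2) and the summability of the blocks.

The sequences $W^{(i)}-W_*$ and $\bar W^{(i)}-W_*$ converge in $C([0,T];H^\sigma\cap L^\infty)$, and locally with all derivatives. The limit $\bar W$ has the stated properties. The limit $W$ has the same data and solves \eqref{EKR} with the locally finite sum $R=\sum_iR^i$. Only finitely many $R^i$ are nonzero on $[t,T]$ when $t>0$, so \eqref{en} holds for $t>0$.

Fix $t\in(0,T)$, and take the power of two $\nu\ge\nu_0$ with $1\le\nu t<2$. Only boundedly many powers of two $\nu'$ contribute to $R$ near time $t$. They are all comparable to $\nu$, so $E_{\nu'}\simeq E_\nu$. For each of them, the sums
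\[
\sum_k\theta_1(\nu'k\vartheta')\chi\Big(\frac t{\vartheta'}-k\Big),\qquad\sum_k\theta_2(\nu'k\vartheta')\chi\Big(\frac{t-\tau'}{\vartheta'}-k\Big)
\]
lie in $[0,1]$; here $\vartheta',\tau'$ are the parameters belonging to $\nu'$. Their derivatives are $O(\nu)$, because $\sum_k\chi'(\cdot-k)=0$. For $\nu'=\nu$ the second sum equals $1$. By \eqref{b2} and (3),
\[
\int R\,dx\le CE_\nu,\qquad\Big|\frac d{dt}\int R\,dx\Big|\le C\nu E_\nu,\qquad\int R\div u\,dx\le(C-\nu^2)E_\nu .
\]
Hence $\mathcal T(t)=\int\eta(W)+\frac d2R\,dx$ is continuous on $[0,T]$ and equals the initial energy at $t=0$. If $\nu_0$ is large, then $\mathcal T'(t)\le(C\nu-\nu^2)E_\nu<0$.

Apply Lemma \ref{lem:ci} to each $R^i$, after extending $(\rho,m)$ continuously in time, and let $w$ be the sum of the resulting fields. This sum is locally finite, its terms have disjoint supports, and each term vanishes near $t=0$. So $(\rho,m+w)$ solves \eqref{EK} with data $\bar W(0)$. Its energy equals $\mathcal T(t)$ for a.e. $t$. There are infinitely many choices of $w$.
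\end{proof}

\begin{corollary}\label{cor}
Let $\Omega=\R^d$, $d\ge2$, and let $h$ be as in {\rm(Fc)}, for instance a $\gamma$-law. The following are equivalent.
\begin{itemize}
\item[(a)] For all $\rho_*>0$ and $T>0$, a solution satisfying {\rm(H1)} coincides with every dissipative weak solution that has the same data and a density bounded above and away from zero.
\item[(b)] $\kappa(\rho)=c/\rho$ for a constant $c>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{th:qhd} shows that (b) implies (a). If (b) fails, then $(\rho\kappa)'(\rho_*)\ne0$ for some $\rho_*$, and Theorem \ref{th:counter} contradicts (a).
\end{proof}

\begin{remark}[The critical exponent]
In the setting of Theorem \ref{th:counter}, fix $\sigma\in(0,1/2)$. Let $s_*$ be the infimum of those $s$ for which (H2) implies weak-strong uniqueness in the framework (Fb). Theorems \ref{th:holder} and \ref{th:counter} show that
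\[
1<s_*\le2-\frac{2\sigma}{d+2}.
\]
So the critical regularity lies strictly between that of \cite{Da,Di} and that of \cite{GLT}.
\end{remark}

\begin{remark}[Scope of the counterexample]
The construction uses the unbounded domain to separate the blocks, and the oscillations recede to spatial infinity as $t\to0$. It also uses the fact that admissibility is expressed by the total energy, as in \cite{GLT}. For these weak solutions we claim neither a local energy inequality nor strong continuity in time.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:cauchy}}\label{app}

\emph{A priori estimates.} We use weights as in \cite{BDD}. Let $W$ be a smooth solution with $\|W-W_*\|_\infty\le1/2$. The $L^2$ estimate follows from Lemma \ref{lem:e} and
\[
\frac d{dt}\int e(W|W_*)\,dx=\int2\lambda\,m\cdot\nabla\rho-u\cdot\nabla R\,dx .
\]
For $k=2l-1\ge3$ put $X=\Delta^l\rho$ and $Y=\Delta^{l-1}\div m$. The terms of highest order in $\Delta^{l-1}\div\div\Pi$ are $2u\cdot\nabla Y+(M''+2\kappa)\nabla\rho\cdot\nabla X$. Those in $\Delta^{l+1}M(\rho)$ are $M'\Delta X+(2l+2)M''\nabla\rho\cdot\nabla X$. By the Moser product and commutator inequalities,
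\[
X_t+\Delta Y=0,\qquad Y_t+2u\cdot\nabla Y=M'\Delta X+\big((2l+1)M''-2\kappa\big)\nabla\rho\cdot\nabla X-\Delta^lR+\mathcal O,
\]
where $\|\mathcal O\|_2\lesssim(1+\|\nabla W\|_\infty)\|W-W_*\|_{H^k}$.

Let $\mathsf w=(M')^{l-1/2}/\rho$. After integration by parts, the only term of $\frac12\frac d{dt}\int\mathsf w(M'X^2+Y^2)\,dx$ that contains a derivative of $X$ or $Y$ is
\[
\int\Big(\mathsf w\big((2l+1)M''-2\kappa\big)-2(\mathsf wM')'\Big)\,Y\,\nabla\rho\cdot\nabla X\,dx .
\]
It vanishes by the choice of $\mathsf w$. The vorticity satisfies a transport equation whose right side is a bilinear expression in $\nabla u$ and $\curl u$, plus $\rho^{-2}\nabla\rho\wedge\nabla R$. Set
\[
\mathcal N^2=\int\mathsf w(M'X^2+Y^2)\,dx+\|\curl u\|_{H^{k-1}}^2+\|(\rho-1,m)\|_2^2 .
\]
By the div-curl estimate and interpolation, $\mathcal N\simeq\|W-W_*\|_{H^k}$. The computations above give
\[
\mathcal N'\lesssim(1+\|\nabla W\|_\infty+\|\nabla R\|_\infty)\,\mathcal N+\|R\|_{H^{k+1}},
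\]
and the estimate in (a) follows.

\emph{Existence.} For $R=0$, the main theorem of \cite{BDD} gives a unique local solution for data with $\inf\rho_0>0$ and $(\rho_0-1,u_0)\in H^{k+1}\times H^k$, $k>d/2+1$. This solution continues while these norms stay bounded and the density stays away from zero.

For $R\ne0$, solve the unforced system on the intervals of a fine time grid, and at the end of each interval $I$ add $-\int_I\nabla R\,dt$ to $m$. By the triangle inequality, such a jump increases $\mathcal N$ by at most $C\int_I(\|R\|_{H^{k+1}}+\|\nabla R\|_\infty\mathcal N)\,dt$. Fix an odd $k_1>d/2+2$. The approximations exist and satisfy $\|W-W_*\|_\infty\le1/2$ for a time that depends only on $R$ and $\|W_0-W_*\|_{H^{k_1}}$. On that interval they are bounded in every $H^k$, and their time increments in $H^k$ are bounded by $C_k(|t-t'|+\text{mesh size})$. A subsequence therefore converges locally to a smooth solution. The a priori estimate gives the continuation statement.

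\emph{Proof of {\rm(b)}.} Write $\tilde W=\tilde W^y$ and $R=R^1+R^2(\cdot-y)$. The functions $\tilde W-W_*$ are bounded in every $H^k$, uniformly in $y$. Their residuals are $f=0$ and $G=-\nabla R+G_y$, where $G_y\to0$ in $C([0,T];L^2)$ because the two summands separate. Consider $W=W^y$ on the maximal interval where $\|W-\tilde W\|_{W^{1,\infty}}\le1/8$. There, by (a), $W-W_*$ is bounded in every $H^k$, uniformly in $y$.

In the computation of Lemma \ref{lem:re}, the force adds $-\int(u-\tilde u)\cdot\nabla R\,dx$. Together with the term $-\nabla R$ of $G$, this gives
\[
\int\frac{\rho-\trho}{\trho}\,(u-\tilde u)\cdot\nabla R\,dx,
\]
which is quadratic in $W-\tilde W$. So is $\frac d{dt}\|\rho-\trho\|_2^2=2\int(m-\tilde m)\cdot\nabla(\rho-\trho)\,dx$. Gronwall's lemma for $\int e(W|\tilde W)\,dx$ shows that $W-\tilde W\to0$ in $L^2$, uniformly in time. By interpolation the convergence holds in every $H^k$. For large $|y|$ the maximal interval is therefore $[0,T]$. \qed

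\end{document}
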